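# Every link is the link of a Newton non-degenerate mixed polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo dos Santos, Bode and Sanchez Quiceno described the link of an inner non-degenerate mixed polynomial ℂ² → ℂ under an extra hypothesis, niceness. We remove this hypothesis: in general the link is glued from tangles, one for each edge of the Newton boundary. We then determine which links occur. Every oriented link in S³ is the link of a convenient, Newton non-degenerate mixed polynomial whose Newton boundary has exactly two edges, and two is optimal. We also classify the links that occur for each prescribed list of at least two edge slopes.

## 1. Introduction

### Definitions

A *mixed polynomial* is a polynomial $f$ in $u,\bar u,v,\bar v$ with $f(0)=0$. Write $u=Re^{i\varphi}$, $v=re^{it}$ and $\theta=(\varphi,t)\in\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$. Then
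$$f=\sum_{m,n}R^mr^n\,\Phi_{m,n}(\theta)$$
with trigonometric polynomials $\Phi_{m,n}$. The function $R^mr^ne^{i\nu\cdot\theta}$ is a monomial in $u,\bar u,v,\bar v$ exactly when
$$\nu\equiv(m,n)\pmod 2,\qquad |\nu_1|\le m,\qquad |\nu_2|\le n. \tag{1}$$

The *Newton polygon* is the convex hull of $\{(m,n):\Phi_{m,n}\not\equiv0\}+\mathbb R_{\ge0}^2$. Let $(m_j,n_j)$, $0\le j\le N$, be its vertices, with $m_0<\dots<m_N$, and put $\Phi_j=\Phi_{m_j,n_j}$. We assume $N\ge1$, and "edge" always means compact edge.

The $i$-th edge has a primitive positive normal $P_i=(p_i,q_i)$, its *weight*. The numbers $k_i=p_i/q_i$ satisfy $k_1>\dots>k_N$. The *edge function* $f_i$ is the sum of the terms on the $i$-th edge. The *vertex functions* are $R^{m_j}r^{n_j}\Phi_j$.

Call a zero *singular* if the real differential there has rank less than 2. Following [O] and [ABS], $f$ is

- *convenient* if $m_0=n_N=0$;
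- *non-degenerate* if no edge or vertex function has a singular zero in $(\mathbb C^*)^2$;
- *inner non-degenerate* if this holds for the edges and for the vertices with $0<j<N$, and moreover $f_1$ has no singular zero in $\{v\ne0\}$ and $f_N$ has none in $\{u\neq0\}$;
- *nice* if $\Phi_1,\dots,\Phi_{N-1}$ have no zeros.

Convenient non-degenerate polynomials are inner non-degenerate. An inner non-degenerate $f$ has no singular zeros in a punctured neighbourhood of $0$ [ABS]. It therefore has a link $L_f=f^{-1}(0)\cap S^3_\rho$, for small $\rho$. We orient regular zero sets of complex-valued functions using the orientation of $\mathbb C$.

### Previous results

The main theorem of [ABS] says that if $f$ is inner non-degenerate and nice, then $L_f$ is a nested union $L([L_1,\dots,L_{N-1}],L_N)$ of links defined by the edge functions. Bode [B] characterised the links of nice inner non-degenerate polynomials by symmetry conditions on the $L_i$. This includes the case $N=1$, where niceness is vacuous. The recent work [ABPS] also assumes niceness.

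Espinel Leal and Sanchez Quiceno [ES] proved link-constancy results without niceness, concerning the dependence of the link on the terms of the Newton boundary alone. They also showed that inner non-degenerate polynomials and convenient non-degenerate polynomials give the same class of links. They record the characterisation of this class as an open problem [ES, §1.1].

With no condition on the Newton boundary, every link is the link of a weakly isolated singularity, by Akbulut and King [AK].

### New results

**Theorem A.** *Let $f$ be inner non-degenerate with $N\ge2$, nice or not. Cut $S^3$ along $N-1$ concentric tori into layers $X_1,\dots,X_N$. The zeros of $f_i$ define an oriented tangle $\mathcal T_i\subset X_i$, and $\mathcal T_j$ and $\mathcal T_{j+1}$ both meet the $j$-th torus in the finite set $\Phi_j^{-1}(0)$. The oriented link $L_f$ is isotopic to $\mathcal T_1\cup\dots\cup\mathcal T_N$.*

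The tangles are defined precisely in Section 2. Niceness means that they have no endpoints, and in that case Theorem A is the theorem of [ABS].

For a weight $P=(p,q)$, let $\sigma_P(u,v)=((-1)^pu,(-1)^qv)$. This is a non-trivial element of the group $G=\{(u,v)\mapsto(\pm u,\pm v)\}\cong(\mathbb Z/2)^2$.

**Theorem B.** *Fix $N\ge2$ and weights $P_1,\dots,P_N$ with $k_1>\dots>k_N$. Consider the convenient non-degenerate mixed polynomials with exactly these edge weights.*

1. *If the $P_i$ are not all congruent mod 2, then every oriented link in $S^3$ is the link of such a polynomial.*
2. *If they are all congruent mod 2, put $\sigma=\sigma_{P_1}$. Then an oriented link occurs if and only if it has a representative that is $\sigma$-invariant, orientation included, and disjoint from the fixed set of $\sigma$.*

**Corollary C.** *Every oriented link is the link of a convenient non-degenerate, hence inner non-degenerate, mixed polynomial with exactly two edges, of weights $(2,1)$ and $(1,2)$. There are knots that are not the link of any inner non-degenerate polynomial that is nice or has only one edge.*

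This solves the characterisation problem and strengthens the Akbulut–King theorem for links in $S^3$. It also yields a statement about classical, complex non-degeneracy.

**Corollary D.** *Every link is the link at $0\in\mathbb R^4$ of a set $\{h_1=h_2=0\}$, where the real polynomials $h_1,h_2$ have the following properties. They share a convenient Newton polyhedron with exactly two compact facets. They are Khovanskii non-degenerate over $\mathbb C$: for every positive weight vector, their initial forms have independent differentials at every common zero in $(\mathbb C^*)^4$.*

Theorem A is in the spirit of Viro's patchworking [V]. Approximating symmetric functions and then homogenising them goes back to Looijenga [L] and is used in [B]. The main new step is that every link is a union of two tangles, each symmetric under a different involution. Its proof uses a commutator device familiar from the theory of $n$-trivial knots [Oh, S].

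We repeatedly use a standard consequence of isotopy extension. If $0$ is a regular value of every member of a smooth path of maps $S^3\to\mathbb C$, then their oriented zero sets are ambient isotopic. In particular, regular zero sets are stable under $C^1$-small perturbations.

## 2. The gluing theorem

### The model

Let $N\ge2$. Define $s:S^3\to[0,N]$ by $|u|=\sin(\pi s/2N)$. For $0<s<N$ the level sets are tori $\mathbb T_s$ with coordinate $\theta$. The levels $s=0$ and $s=N$ are circles, the *cores*. Near them, $(se^{i\varphi},t)$ and $(\varphi,(N-s)e^{it})$ respectively are smooth coordinates. The layers are $X_i=\{i-1\le s\le i\}$.

Put
$$x_i=R/r^{k_i},\qquad d_i=k_im_i+n_i,\qquad g_i(x,\theta)=f_i(xe^{i\varphi},e^{it}),$$
so that $f_i=r^{d_i}g_i(x_i,\theta)$. Choose increasing diffeomorphisms $\xi_i:(i-1,i)\to(0,\infty)$ such that

- $\xi_1=s$ near $0$, and $\xi_N=(N-s)^{-k_N}$ near $N$;
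- for $0<j<N$, both $1/\xi_j$ and $\xi_{j+1}$ extend smoothly to $s=j$ and vanish there to infinite order.

Choose positive smooth functions $\lambda_i$ on $(i-1,i)$ with $\lambda_1=1$ near $0$, with $\lambda_N=\xi_N^{-d_N/k_N}$ near $N$, and with $\lambda_i=\xi_i^{-m_j}$ near any endpoint $j$ satisfying $0<j<N$. Define
$$F_f(s,\theta)=\lambda_i(s)\,g_i(\xi_i(s),\theta)\qquad(i-1<s<i).$$

Near the cores, $F_f$ equals $f_1(se^{i\varphi},e^{it})$ and $f_N(e^{i\varphi},(N-s)e^{it})$ respectively. Near $\mathbb T_j$ it equals $\Phi_j$ plus a function vanishing to infinite order on $\mathbb T_j$. Hence $F_f$ extends to a smooth map $S^3\to\mathbb C$. Define
$$\mathcal T_i=F_f^{-1}(0)\cap X_i .$$
This is the zero set of $g_i$, rescaled into $X_i$, with its endpoints added.

**Lemma 1.** *The polynomial $f$ is inner non-degenerate if and only if $0$ is a regular value of $F_f$.*

*Proof.* At a zero of $f_i$, the differential vanishes along the orbit of the scaling $(u,v)\mapsto(c^{p_i}u,c^{q_i}v)$, $c>0$. So regularity of zeros can be tested on the slice $r=1$ when $v\ne0$, and on the slice $R=1$ when $u\neq0$. Thus the conditions on the edge functions say exactly that the zeros of $F_f$ off $\mathbb T_1,\dots,\mathbb T_{N-1}$ are regular.

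On $\mathbb T_j$ we have $F_f=\Phi_j$ and $dF_f=d\Phi_j$. At a zero in $(\mathbb C^*)^2$, the $j$-th vertex function has differential $R^{m_j}r^{n_j}d\Phi_j$. So the remaining conditions agree as well. ∎

### Proof of Theorem A

Choose positive integers $p,q$ with $k_N<p/q<k_1$. Put $\varrho=R^{2q}+r^{2p}$ and $\Sigma_\varepsilon=\{\varrho=\varepsilon\}$. This sphere consists of two circles and a one-parameter family of tori on which $R$ and $r$ are constant. Each $x_i$ parametrises the family, increasing from $0$ to $\infty$. We compare $f|_{\Sigma_\varepsilon}$ with $F_f$.

**Step 1: where a vertex dominates.** Choose $\delta>0$ such that, for $0<j<N$, every map $\mathbb T\to\mathbb C$ within $C^1$-distance $\delta$ of $\Phi_j$ has $0$ as a regular value. Let $\mathcal C_j$ be the set of positive constant multiples of such maps. It is convex, and all its members have $0$ as a regular value.

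By convexity of the Newton polygon, each exponent $(m,n)\ne(m_j,n_j)$ of $f$ satisfies
$$(m-m_j,\,n-n_j)=\alpha(-1,k_j)+\beta(1,-k_{j+1})$$
with $\alpha,\beta\ge0$ not both zero. Then $R^{m-m_j}r^{n-n_j}=x_j^{-\alpha}x_{j+1}^{\beta}$. Hence there is $\Lambda>1$, independent of $\varepsilon$, such that for $0<j<N$:

- the restriction of $f$ to any torus with $x_j\ge\Lambda$ and $x_{j+1}\le1/\Lambda$ lies in $\mathcal C_j$;
- $g_j(x,\cdot)\in\mathcal C_j$ for $x\ge\Lambda$, and $g_{j+1}(x,\cdot)\in\mathcal C_j$ for $0<x\le1/\Lambda$.

**Step 2: where an edge dominates.** In $\Sigma_\varepsilon$ put
$$B_1=\{x_1\le\Lambda\},\qquad B_i=\{1/\Lambda\le x_i\le\Lambda\}\ \ (1<i<N),\qquad B_N=\{x_N\ge1/\Lambda\},$$
where $B_1$ and $B_N$ include the two circles. We have $x_{i+1}=x_ir^{k_i-k_{i+1}}$, and $r\to0$ uniformly as $\varepsilon\to0$. So for small $\varepsilon$ the $B_i$ are disjoint and occur in order. Between $B_j$ and $B_{j+1}$ we have $x_j\ge\Lambda$ and $x_{j+1}\le1/\Lambda$.

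Use the coordinates $(u/r^{k_1},t)$ on $B_1$, $(\varphi,v/R^{1/k_N})$ on $B_N$, and $(x_i,\theta)$ on the other $B_i$. They identify each $B_i$ with a compact manifold independent of $\varepsilon$.

For $i<N$, the difference $r^{-d_i}f-g_i$ on $B_i$ is a finite sum of terms $r^eh_e$, where $e>0$ and $h_e$ is a fixed smooth function of these coordinates. The radius $r$ depends on $x=x_i$ through $x^{2q}r^{2qk_i}+r^{2p}=\varepsilon$. Differentiating gives
$$\Big|\frac{d\log r}{dx}\Big|=\frac{q\,x^{2q-1}r^{2qk_i}}{qk_i\,x^{2q}r^{2qk_i}+p\,r^{2p}}\le\min\Big\{\frac1{k_ix},\ \frac qp\,x^{2q-1}r^{2(qk_i-p)}\Big\}.$$
This is bounded on $B_i$ uniformly for small $\varepsilon$: use the first bound if $1<i<N$, and the second if $i=1$, where $qk_1>p$. Thus $r^e\to0$ in $C^1$, and $r^{-d_i}f\to g_i$ in $C^1(B_i)$.

Exchanging $u$ and $v$ and using $p/k_N>q$, we likewise get $R^{-d_N/k_N}f\to f_N(e^{i\varphi},v/R^{1/k_N})$ in $C^1(B_N)$.

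**Step 3: interpolation.** Choose a diffeomorphism $\Psi:S^3\to\Sigma_\varepsilon$ that preserves $\theta$, maps level tori to level tori, and satisfies $x_i\circ\Psi=\xi_i$ on $B_i'=\Psi^{-1}(B_i)$. This only requires extending an increasing reparametrisation across the gaps between the $B_i'$. The map $\Psi$ preserves orientation, and the sets $B'_i$ do not depend on $\varepsilon$.

Choose a positive smooth function $\mu$ on $S^3$, depending only on $s$, that equals $\lambda_i\cdot(r\circ\Psi)^{-d_i}$ on $B_i'$. Near $s=N$ this expression is $(R\circ\Psi)^{-d_N/k_N}$, so it is smooth there. Consider
$$(1-\tau)F_f+\tau\,\mu\cdot(f\circ\Psi),\qquad0\le\tau\le1.$$

On each $B'_i$ these maps converge to $F_f$ in $C^1$ as $\varepsilon\to0$, uniformly in $\tau$, by Step 2. By Lemma 1, their zeros there are regular for small $\varepsilon$. On each torus between $B'_j$ and $B'_{j+1}$ they lie in $\mathcal C_j$, by Step 1 and convexity, so their zeros there are regular too. Hence, for all small $\varepsilon$, the map $f|_{\Sigma_\varepsilon}$ has $0$ as a regular value and its zero set has the oriented link type of $F_f^{-1}(0)$.

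**Step 4: return to the round sphere.** This step is standard; compare [M, §3]. By Step 3, $V=f^{-1}(0)\setminus\{0\}$ is smooth near $0$. Both $\varrho$ and $R^2+r^2$ initially increase along every analytic arc leaving $0$. By the curve selection lemma, near $0$ their differentials are non-zero and are never negative multiples of one another, both on $\mathbb C^2\setminus\{0\}$ and on $V$.

A partition of unity now gives a vector field on a punctured neighbourhood of $0$, tangent to $V$, along which both functions increase. Its flow identifies $(\Sigma_\varepsilon,\Sigma_\varepsilon\cap V)$ with $(S^3_\rho,L_f)$, preserving all orientations. ∎

## 3. From symmetric tangles to polynomials

Fix $N\ge2$ and weights $P_1,\dots,P_N$ with $k_1>\dots>k_N$. Write $\sigma_i=\sigma_{P_i}$. The group $G$ preserves $s$ and acts freely on $\mathbb T$ by translations.

**Definition.** An oriented link $K\subset S^3$ is *admissible* if:

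- it misses both cores;
- near each $\mathbb T_j$, $0<j<N$, it is $G$-invariant and *vertical*, meaning that $\theta$ is constant on each strand;
- $K\cap X_i$ is $\sigma_i$-invariant for each $i$.

Invariance always includes the orientation.

**Proposition 2.** *Every admissible link $K$ is isotopic to $L_f$ for a convenient non-degenerate $f$ with edge weights exactly $P_1,\dots,P_N$.*

*Proof.* We regard $K$ as a subset of $[0,N]\times\mathbb T$. A function *defines* a co-oriented submanifold if it has that submanifold as its regular zero set, with the given co-orientation. A *character* is a function $e^{i\nu\cdot\theta}$, and $\nu\in\mathbb Z^2$ is its *frequency*.

**Step 1: a smooth defining function.** For $0<j<N$, the signed set $Z_j=K\cap\mathbb T_j$ has total sign zero, because $\mathbb T_j$ separates $S^3$. So does $Z_j/G\subset\mathbb T/G$. The complex line bundle associated with $Z_j/G$ is therefore trivial, and $Z_j$ is defined by a $G$-invariant function $\Phi'_j$. Put $\Phi_0'=\Phi_N'=1$.

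We claim that $K\cap X_i$ is defined by a $\sigma_i$-invariant function $F_i'$ that equals $\Phi'_{i-1}$ near $s=i-1$ and $\chi_i\Phi_i'$ near $s=i$, for some $\sigma_i$-invariant character $\chi_i$.

To see this, let $\bar K$ be the quotient tangle in $Y=[i-1,i]\times(\mathbb T/\sigma_i)$. The functions $\Phi'_{i-1}$ and $\Phi'_i$ define $\bar K$ on the two boundary collars. The normal framings they induce extend over $\bar K$, since $GL_2^+(\mathbb R)$ is connected and the normal bundle is oriented. So they extend to a function $h$ defining $\bar K$ on a neighbourhood $U$ of $\bar K\cup\partial Y$.

Glue the trivial line bundles over $U$ and $Y\setminus\bar K$ with transition function $h$. The functions $h$ and $1$ form a section of this bundle, vanishing exactly on $\bar K$. Since $Y$ deformation retracts onto its lower collar, the given trivialisation over that collar extends to $Y$. In this trivialisation the section is a function equal to $\Phi'_{i-1}$ on the lower collar and to $\psi\Phi'_i$ on the upper collar, with $\psi$ nowhere zero.

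Write $\psi=\chi_ie^{w}$, where $\chi_i$ is the character of the torus $\mathbb T/\sigma_i$ homotopic to $\psi$. Multiply the function by $e^{-\zeta w}$, where $\zeta$ is a cutoff supported in the upper collar and equal to 1 near $s=i$. This proves the claim.

Write $\chi_1\cdots\chi_N=e^{i(\alpha\varphi+\beta t)}$ and put $\chi_0=e^{-i\beta t}$. The functions $\chi_0\cdots\chi_{i-1}F'_i$ fit together to a smooth function $F$ on $[0,N]\times\mathbb T$ that defines $K$. Near $s=j$ it equals
$$\Phi_j:=\chi_0\cdots\chi_j\,\Phi'_j .$$
In particular $\Phi_0=e^{-i\beta t}$ and $\Phi_N=e^{i\alpha\varphi}$.

Let $c_j$ be the frequency of $\chi_0\cdots\chi_j$. A character is $\sigma_i$-invariant exactly when its frequency is $(0,0)$ or $(q_i,p_i)$ mod 2. Therefore, mod 2:

- all Fourier frequencies of $\Phi_j$ are congruent to $c_j$;
- all frequencies of $F$ on layer $i$ are congruent to $c_{i-1}$ or $c_{i-1}+(q_i,p_i)$;
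- $c_i\equiv c_{i-1}+e_i(q_i,p_i)$ for some $e_i\in\{0,1\}$.

Replace $F$ by a large partial sum of its Fourier series in $\theta$, and the $\Phi_j$ accordingly. This $C^1$-small change preserves the link type and the properties just listed, and leaves $\Phi_0$ and $\Phi_N$ unchanged. Now $F=\sum_\nu a_\nu(s)e^{i\nu\cdot\theta}$ is a finite sum, and each $a_\nu$ is constant near each integer.

**Step 2: approximation.** For a large integer $D$, put
$$\ell_i=2D+e_i,\qquad m_j=\sum_{i\le j}\ell_iq_i,\qquad n_j=\sum_{i>j}\ell_ip_i .$$
The first entry of $c_0$ and the second entry of $c_N$ vanish, so $(m_j,n_j)\equiv c_j\pmod2$.

Fix a layer $i$. Let $S$ and $C$ be the sine and cosine of $\pi(s-i+1)/2$. For each frequency $\nu$ occurring on this layer, define $\kappa,\kappa'\in\{0,1\}$ by
$$\nu\equiv c_{i-1}+\kappa(q_i,p_i)\equiv c_i+\kappa'(q_i,p_i)\pmod 2.$$
Then $\kappa+\kappa'\equiv\ell_i\pmod 2$. The coefficient $a_\nu$ vanishes near $i-1$ if $\kappa=1$, and near $i$ if $\kappa'=1$. Since it is constant near both ends,
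$$a_\nu=S^\kappa C^{\kappa'}b_\nu(S^2)\qquad\text{with } b_\nu\text{ smooth on }[0,1].$$

Replace $b_\nu(y)$ by its Bernstein polynomial
$$\sum_{l=0}^{D_\nu}\binom{D_\nu}{l}\,b_\nu(l/D_\nu)\,y^l(1-y)^{D_\nu-l},\qquad D_\nu=\frac{\ell_i-\kappa-\kappa'}2 .$$
These polynomials converge to $b_\nu$ in $C^1$ as $D\to\infty$, and they agree with it at $0$ and $1$. We obtain functions
$$H_i=\sum_{h=0}^{\ell_i}S^hC^{\ell_i-h}\,\Theta_{i,h}(\theta),\qquad\Theta_{i,0}=\Phi_{i-1},\quad\Theta_{i,\ell_i}=\Phi_i,$$
that converge to $F$ in $C^1$ on the layer. The frequency $\nu$ occurs in $\Theta_{i,h}$ only if $h=\kappa+2l$ with $b_\nu(l/D_\nu)\ne0$.

**Step 3: the polynomial.** Put
$$f_i=\sum_{h=0}^{\ell_i}R^{m_{i-1}+hq_i}\,r^{n_{i-1}-hp_i}\,\Theta_{i,h},\qquad f=\sum_{i=1}^Nf_i-\sum_{j=1}^{N-1}R^{m_j}r^{n_j}\Phi_j .$$

We check (1) for large $D$. The parity condition holds because $h\equiv\kappa\pmod 2$. The frequencies lie in a finite set independent of $D$. For $i>1$, the exponent of $R$ is at least $m_1\ge2D$, so it exceeds $|\nu_1|$. For $i=1$ only frequencies with $\nu_1\ne0$ need checking. These do not occur in $\Phi_0$, so $b_\nu$ vanishes on some fixed interval $[0,\eta]$. They therefore occur only with $h\ge2\eta D_\nu$, which exceeds $|\nu_1|$ for large $D$. The exponent of $r$ is handled symmetrically, using $\Phi_N$.

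So $f$ is a mixed polynomial. No $\Phi_j$ is identically zero, so $f$ is convenient, with vertices $(m_j,n_j)$, weights $P_i$ and edge functions $f_i$.

**Step 4: its link.** Choose the $\xi_i$ of Section 2, independently of $D$, so that $\xi_i^{q_i}=S/C$ outside small collars of the integers on which $F$ is independent of $s$. Define $\gamma:[0,N]\to[0,N]$ layer by layer by
$$\tan\big(\pi(\gamma(s)-i+1)/2\big)=\xi_i(s)^{q_i}.$$
This map is smooth and increasing. It is the identity outside the collars, and all its derivatives vanish at $1,\dots,N-1$.

Thus $F(\gamma(s),\theta)=F(s,\theta)$. The functions $H_i(\gamma(s),\theta)$ fit together to a smooth function $H$, which converges to $F$ in $C^1$ as $D\to\infty$. For large $D$, therefore, $H$ defines a link isotopic to $K$.

Since $g_i(x,\theta)=x^{m_{i-1}}\sum_hx^{hq_i}\Theta_{i,h}(\theta)$, the model $F_f$ equals $H$ times a positive smooth function on $0<s<N$. On the cores it equals $\Phi_0$ and $\Phi_N$, which have no zeros. By Lemma 1, $f$ is inner non-degenerate. Its two extreme vertex functions have no zeros in $(\mathbb C^*)^2$, so it is non-degenerate. By Theorem A, $L_f$ is isotopic to $K$. ∎

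## 4. Every link has an admissible position

We first produce a given link from an unlink by two independent switches, which change the link type only when both are on.

**Lemma 3.** *Let $L$ be an oriented link with $\mu\geq1$ components, and let $k\in\{1,2\}$ satisfy $k\equiv\mu\pmod 2$. Let $O$ be an oriented $k$-component unlink. If $k=1$, let $\gamma$ be a point of $O$. If $k=2$, let $\gamma$ be an arc joining the two components whose interior misses a pair of disjoint spanning discs. Let $Q$ be a ball with $\gamma\subset\operatorname{int}Q$.*

*Then there are disjoint sets $A,B\subset\operatorname{int}Q$, each a finite union of disjoint balls, and oriented links $O_{ab}$, $a,b\in\{0,1\}$, such that:*

1. *each $O_{ab}$ agrees with $O$ outside a compact subset of $\operatorname{int}Q$;*
2. *the four links agree outside $A\cup B$, while $O_{ab}\cap A$ depends only on $a$ and $O_{ab}\cap B$ depends only on $b$;*
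3. *$O_{11}$ is isotopic to $L$;*
4. *$O_{00}$, $O_{01}$ and $O_{10}$ are isotopic to $O$ by isotopies supported in $\operatorname{int}Q$.*

*Proof.* The oriented configuration $(O,\gamma)$ is unique up to ambient isotopy. For $k=2$, shrink the discs towards the ends of $\gamma$, and rotate them about $\gamma$ to adjust their orientations. Hence some small neighbourhood $W\subset\operatorname{int}Q$ of $\gamma$ is a braid box exhibiting $O$ as the closure of the trivial $k$-strand braid.

By Alexander's theorem, $L$ is the closure of a braid $w$ on $n$ strands. The permutation of $w$ has $\mu$ cycles, so its exponent sum satisfies $e(w)\equiv n-\mu\equiv n-k\pmod2$. A positive and a negative Markov stabilisation together raise $n$ by 2 and preserve $e(w)$. So we may assume $n-k\ge|e(w)|$. In terms of the Artin generators $\mathsf s_i$, we can then choose signs so that
$$c=\mathsf s_k^{\pm1}\mathsf s_{k+1}^{\pm1}\cdots\mathsf s_{n-1}^{\pm1}$$
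has $e(c)=e(w)$.

The kernel of the exponent sum is the commutator subgroup of the braid group. Hence $w=[\alpha_1,\beta_1]\cdots[\alpha_l,\beta_l]\,c$ for some braids $\alpha_i,\beta_i$. Put
$$w_{ab}=[\alpha_1^a,\beta_1^b]\cdots[\alpha_l^a,\beta_l^b]\,c .$$
Then $w_{11}=w$ and $w_{00}=w_{01}=w_{10}=c$.

Draw each factor $\alpha_i^{\pm a}$ and $\beta_i^{\pm b}$ in a box of its own. Close up strands $k+1,\dots,n$ of $w_{ab}$, and insert the resulting tangle into $W$ in place of the trivial braid. This defines $O_{ab}$. Let $A$ be the union of the $\alpha$-boxes and $B$ the union of the $\beta$-boxes.

Properties 1 and 2 hold by construction, and $O_{11}$ is the closure of $w$. The partial closure of $c$ reduces to the trivial $k$-strand braid by $n-k$ Reidemeister I moves inside $W$, which gives property 4. ∎

**Proposition 4.** *If $\sigma_j\ne\sigma_{j+1}$ for some $j$, then every oriented link $L$ is isotopic to an admissible link.*

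*Proof.* The empty link is admissible, so let $L$ be non-empty. Write $\{\sigma_j,\sigma_{j+1}\}=\{\sigma,\sigma'\}$ with $\sigma\ne-\mathrm{id}$. We work in the region $|z|<\frac12$, where $z=\pm(s-j)$. The sign is chosen so that $\sigma$ is the involution of the lower side $z\le0$ and $\sigma'$ that of the upper side $z\ge0$.

On $\mathbb T$, the involution $\sigma$ is translation by some $e\in\{(\pi,0),(0,\pi)\}$, and $\sigma'$ is translation by some $e'\in\{(\pi,0),(0,\pi),(\pi,\pi)\}\setminus\{e\}$. Writing $\theta=xe+ye'$ identifies $\mathbb T$ with $(\mathbb R/2\mathbb Z)^2$, and
$$\sigma(x,y)=(x+1,y),\qquad\sigma'(x,y)=(x,y+1).$$
The level sets of $y$ are level sets of $t$ or of $\varphi$, so they extend to pairwise disjoint open discs in $S^3$.

**Step 1: admissible unlinks.** Let $\Gamma_1\subset\mathbb T$ be the closed oriented polygon
$$(0,0)\to(\tfrac12,1)\to(0,1)\to(\tfrac12,2)\to(1,2)\to(\tfrac32,1)\to(1,1)\to(\tfrac32,0)\to(2,0).$$
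It consists of two zigzags, in the disjoint strips $0\le x\le\frac12$ and $1\le x\le\frac32$, joined by two horizontal segments. It is embedded and homotopic to the circle $y=0$, so it is an unknot in $S^3$.

Let $\Gamma_2$ be the two circles $y=0$ and $y=1$, oriented by increasing $x$ and subdivided at $x\in\frac12\mathbb Z$.

Both $\Gamma_1$ and $\Gamma_2$ have eight vertices. These alternate between the two $G$-orbits
$$Z^+=\{0,1\}^2,\qquad Z^-=Z^++(\tfrac12,0).$$
Call a segment *upper* if it runs from $Z^+$ to $Z^-$, and *lower* otherwise. In $\Gamma_1$ the upper segments are the four slanted ones. In both cases, inspection shows that $\sigma'$ permutes the oriented upper segments and $\sigma$ permutes the oriented lower segments.

Replace each upper segment by an arch directly above it, and each lower segment by an arch directly below it. Use one fixed profile that is vertical for $|z|\le\eta$, with $\eta>0$ small. This turns $\Gamma_k$ into an admissible $k$-component unlink $O$. Its intersection with the slab $|z|\le\eta$ is $G$-invariant.

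**Step 2: four columns.** Take $k\in\{1,2\}$ congruent mod 2 to the number of components of $L$. If $k=1$, let $\gamma$ be the point $(0,0)$ at height $z=0$. If $k=2$, let $\gamma$ be the straight segment from $(0,0)$ to $(\frac12,1)$ at height $0$. In the second case the components of $O$ bound discs inside the open discs $y=0$ and $y=1$, which the interior of $\gamma$ misses.

The four $G$-translates of $\gamma$ are disjoint. Choose a thin disc neighbourhood $\Delta\subset\mathbb T$ of $\gamma$ whose translates are also disjoint, and apply Lemma 3 to the column $Q=\Delta\times[-\eta,\eta]$.

The sets $A$ and $B$ are unions of disjoint balls, so an isotopy supported in $\operatorname{int}Q$ moves $A$ into $\{z<0\}$ and $B$ into $\{z>0\}$. Apply it to all four links $O_{ab}$. They now agree near $z=0$, and a further small common isotopy in $\operatorname{int}Q$ makes them vertical there. The lower half of $O_{ab}\cap Q$ then depends only on $a$, and the upper half only on $b$.

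Define $K$ to be $O$ outside the four columns $gQ$, $g\in G$. Inside $gQ$, let it be $g(O_{ab}\cap Q)$, with $(a,b)$ as follows.

| $g$ | $1$ | $\sigma$ | $\sigma'$ | $\sigma\sigma'$ |
|---|---|---|---|---|
| $(a,b)$ | $(1,1)$ | $(1,0)$ | $(0,1)$ | $(0,0)$ |

The pieces fit because $O$ is $G$-invariant in the slab. Multiplying $g$ by $\sigma$ does not change $a$, so the lower half of $K$ is $\sigma$-invariant. Multiplying $g$ by $\sigma'$ does not change $b$, so the upper half is $\sigma'$-invariant. Near $z=0$, the link $K$ is vertical and $G$-invariant. It misses the cores and all other layers. Hence $K$ is admissible.

By property 4 of Lemma 3, the changes in the three columns with $g\ne1$ can be undone by isotopies inside those columns. So $K$ is isotopic to $O_{11}$, and therefore to $L$. ∎

## 5. The classification

**Proof of Theorem B.** In case 1, some two consecutive weights differ mod 2. Then $\sigma_j\ne\sigma_{j+1}$, and Propositions 4 and 2 give the result.

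In case 2, let $f$ be convenient and non-degenerate with the given weights. Since $p_im+q_in$ is constant on the $i$-th edge,
$$f_i\circ\sigma_i=\pm f_i. \tag{2}$$
Both $\sigma_i$ on $S^3$ and $\pm1$ on $\mathbb C$ preserve orientation, so each oriented tangle $\mathcal T_i$ is invariant under $\sigma_i=\sigma$.

By convenience, $\Phi_0$ and $\Phi_N$ each depend on only one angle. Any zero of theirs would be singular, so they have none. Thus $\bigcup\mathcal T_i$ misses the cores, which contain the fixed set of $\sigma$. By Theorem A, it is the required representative of $L_f$.

Conversely, let $K$ be a $\sigma$-invariant oriented link disjoint from the fixed set. Then $\sigma$ acts freely near $K$, so general position in the quotient moves $K$ equivariantly off both cores. Reparametrising $s$ moves it equivariantly into the interior of $X_1$. It is now admissible, and Proposition 2 applies. ∎

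**Proof of Corollary C.** The first statement is Theorem B(1).

For the second, let $f$ be inner non-degenerate with $L_f$ a knot. If $N=1$, the knot has a representative invariant under a non-trivial element of $G$, by the characterisation in [B]. If $N\ge2$ and $f$ is nice, the tangles have no endpoints. The knot is then a single $\mathcal T_i$, which is $\sigma_i$-invariant by (2).

In both cases the knot is preserved by a non-trivial smooth involution of $S^3$. This is impossible for a hyperbolic knot with trivial symmetry group, such as $9_{32}$ [KS]. ∎

**Proof of Corollary D.** Realise the link by the polynomial $f$ constructed for Corollary C. It is supported on its Newton boundary $\Gamma$. Write $u=y_1+iy_2$ and $v=y_3+iy_4$. Let $W$ be the real span of the monomials $y^a$ with $(a_1+a_2,\,a_3+a_4)\in\Gamma$. The mixed polynomials supported on $\Gamma$ are exactly the functions $h_1+ih_2$ with $(h_1,h_2)\in W^2$.

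The model $F_f$ depends linearly on the coefficients of $f$. By Lemma 1 and Theorem A, all pairs in a neighbourhood of $(\operatorname{Re}f,\operatorname{Im}f)$ in $W^2$ have the same link.

By Khovanskii's genericity theorem [Kh], the non-degenerate complex systems with a given support contain a non-empty Zariski open set. Such a set meets every non-empty open subset of the real space $W^2$. Choose a pair in this intersection with all coefficients non-zero. Its Newton polyhedron is the preimage in $\mathbb R^4_{\ge0}$ of the Newton polygon of $f$. This polyhedron is convenient and has two compact facets, with normals $(2,2,1,1)$ and $(1,1,2,2)$. ∎

**Remark (isolated critical points).** Our singularities are weakly isolated, and we make no claim about the Benedetti–Shiota conjecture that every fibered link comes from an isolated critical point. In fact the analogue of Corollary C for fibered links and *strongly* inner non-degenerate polynomials is false.

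Strong inner non-degeneracy [ABS] forbids all critical points of $R^{m_j}r^{n_j}\Phi_j$ in $(\mathbb C^*)^2$ for $0<j<N$. The 1-form $\operatorname{Im}(\overline{\Phi_j}\,d\Phi_j)$ on $\mathbb T$ then vanishes only at the zeros of $\Phi_j$. Near each zero it is the pullback of $x\,dy-y\,dx$ by a local diffeomorphism, so it has index $+1$. Since the torus has Euler characteristic $0$, there are no zeros. Such polynomials are therefore nice, and they cannot realise the fibered knot $9_{32}$.
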